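# Computation without alignment: a short proof of depth-independent capacity approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niesen, Nazer and Whiting proved that a layered Rayleigh-fading network with $K$ nodes per layer has sum capacity $K\log P\pm O(K^3)$, whatever its depth. They proved the same bounds for computing an invertible function across one layer. We give a short, self-contained proof of both statements and improve the error term to $O(K^2\log K)$. The transmitters send uncoded points of a square grid. Each receiver then removes its noise using one checksum, which the channel itself adds up. The proof needs no signal alignment and no lattice coding theorem.

## 1. The theorem and its background

### Model

We use the model of [1]. Logarithms are to base 2, and $[K]=\{1,\dots,K\}$. A *layer* has $K$ transmitters and $K$ receivers, related by
$$y_m[t]=\sum_{k=1}^K h_{mk}[t]\,x_k[t]+z_m[t],\qquad t=1,\dots,T.$$
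The noises are i.i.d. $\mathcal{CN}(0,1)$. The matrix process $H[t]=(h_{mk}[t])$ is stationary and ergodic, and at each time its entries are i.i.d. $\mathcal{CN}(0,1)$. All nodes learn $H[t]$ at time $t$. Each transmitter has average power at most $P$. Source $k$ has a uniformly distributed message $w_k$. The messages, the fading and the noise are mutually independent.

There are two problems. In both, the average error probability must tend to zero as $T\to\infty$.

- **Computation.** There is one layer, and receiver $m$ must decode $f_m(w_1,\dots,w_K)$. The code designer may choose any deterministic functions for which $(f_1,\dots,f_K)$ is injective. The supremum of achievable sum rates is $C(P)$.
- **Relaying.** There are $D$ independent layers. The receivers of each layer are the transmitters of the next, and each maps its received block to a transmitted block. A destination sees all outputs of the last layer and must decode all messages. The supremum of achievable sum rates is $C^{(D)}(P)$.

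**Theorem.** *For all $K\ge2$, $D\ge1$ and $P\ge1$,*
$$K\log P-12K^2\log K\;\le\; C(P),\ C^{(D)}(P)\;\le\; K\log P+2K\log(K+1).$$

### Previous results

Niesen, Nazer and Whiting [1, Theorems 1 and 2] proved that both capacities lie between
$$K\log P-7K^3\qquad\text{and}\qquad K\log P+5K\log K.$$
Since $(\log K)/K\le(\log e)/e<7/12$ and $K+1\le K^2$, our theorem implies both of theirs. Their proof also assumes $K\ge2$, and their upper bound fails at $K=P=1$. For $K=2$ their separate argument gives a loss of 44 bits, against the stated 56 and our unoptimized 48.

Their lower bound matches time slots whose gains differ by prescribed roots of unity. It aligns signals along monomials in the $K^2$ gains over $(I+1)^{K^2}$ slots, with $I\to\infty$, and rescales them by integers. It then invokes the lattice compute-and-forward theorem [2] and an invertibility lemma from [3]. I know of no other proof of a gap independent of both $P$ and $D$.

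Niesen and Whiting [3] had shown that computation achieves $K$ degrees of freedom. For relaying, quantization schemes [4, 5] give a gap $O(KD)$. Kolte, Özgür and El Gamal [6] reduced this to $K\ln D+K$ nats. Their scheme needs channel knowledge only at the destination and gives a better bound at moderate depth, but its gap is unbounded in $D$.

### The idea, and what is new

Receiver $m$ will decode the sequence of sums $\sum_k\lfloor g_{mk}x_k\rceil$, where $g_{mk}$ approximates $h_{mk}$ and $\lfloor\cdot\rceil$ denotes rounding. Its observation determines this sequence up to $O(\log K)$ bits per symbol. A linear checksum supplies the missing bits.

The checksum of a sum is the sum of the checksums. When only one receiver is being served, the transmitters can invert their gains, and the channel adds their checksums at about $\log P$ bits per slot. Serving the $K$ receivers in turn therefore takes a fraction $O(K\log K/\log P)$ of the time. Out of a sum rate of about $K\log P$, this costs $O(K^2\log K)$.

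The ingredients have precedents:

- Sums of rounded products form the discrete superposition model of Bresler and Tse [7] and Anand and Kumar [8]. The latter observed that logarithmically many bits of side information per symbol recover its output. They replace this side information by pruning the source codebook once per node, so their loss grows with the network.
- Adding linear checksums is the idea of Körner and Marton [9]. Following an uncoded phase by a linear correction phase is the systematic computation coding of Nazer and Gastpar [10].
- Sorting slots by quantized fading state is standard [1, 11].
- Section 4 is the random-mapping argument of Avestimehr, Diggavi and Tse [4], which is very short in our setting.

What is new is to deliver the side information over the channel itself, at a cost independent of $P$ and $D$. This replaces the whole alignment construction, treats all $K\ge2$ at once, and improves the dependence on $K$. Our computed functions are nonlinear, as the definition in [1] allows. They are exactly injective and do not depend on the fading realization.

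None of the results above is used below. Beyond elementary probability and entropy facts, we need only the ergodic theorem, Bertrand's postulate and Fano's inequality.

## 2. A noiseless channel

Put
$$R=\log\frac{P}{K^{4K}},\qquad R_0=R-8K\log K.$$
The claimed lower bound is $KR_0$, so in Sections 2–4 we may assume $R_0>0$.

Let $\lfloor\cdot\rceil$ round real and imaginary parts to the nearest integer, with ties rounded up. A rounding error has modulus at most $1/\sqrt2$, and two rounding errors differ by strictly less than $\sqrt2$.

For $G=(g_{mk})\in\mathbb C^{K\times K}$, consider each column of each square submatrix, and its distance to the span of the other columns of that submatrix. For a $1\times1$ submatrix this distance is $|g_{mk}|$. Let $\sigma=\sigma(G)$ be the least of all these distances.

Let $\mathcal X_G\subset\mathbb C$ be the $q\times q$ square grid centred at $0$ with
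$$q=1+\Big\lfloor\sigma\sqrt{P/K^3}\Big\rfloor\qquad\text{and spacing}\qquad \sqrt{2K^3}/\sigma.$$
If $q=1$, this means $\mathcal X_G=\{0\}$. The grid has side length at most $\sqrt{2P}$, so all its points satisfy $|x|^2\le P$. Define
$$F^G_m(x)=\sum_{k=1}^K\lfloor g_{mk}x_k\rceil,\qquad x\in\mathcal X_G^K,\quad m\in[K].$$

Call a map $F=(F_1,\dots,F_K)$ of $K$ variables **separating** if the following holds for all $A,B\subseteq[K]$ with $|A|=|B|$: the inputs $(x_k)_{k\notin A}$ and the outputs $(F_m(x))_{m\in B}$ together determine $x$. Taking $A=B=[K]$ shows that a separating map is injective.

**Lemma 1.** *Every $F^G$ is separating. If $H$ has i.i.d. $\mathcal{CN}(0,1)$ entries, then $\mathbb E\log|\mathcal X_H|>R$.*

*Proof.* Suppose that $x\ne x'$ agree outside $A$ and that their outputs agree on $B$. Let $G'$ be the submatrix with rows $B$ and columns $A$, and let $\xi=(x_k-x'_k)_{k\in A}$. Each entry of $G'\xi$ is a sum of at most $K$ differences of rounding errors, so $\|G'\xi\|<\sqrt{2K^3}$. But for any $k$ with $\xi_k\ne0$, the definition of $\sigma$ gives
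$$\|G'\xi\|\ge\sigma|\xi_k|\ge\sqrt{2K^3}.$$
This contradiction proves the first claim.

Each distance $\delta$ in the definition of $\sigma(H)$ is almost surely the modulus of the inner product of a Gaussian column with an independent unit vector normal to the other columns. That inner product is $\mathcal{CN}(0,1)$, so
$$\Pr(\delta^2\le\tau)=1-e^{-\tau}\le\tau\qquad(\tau\ge0).\tag{1}$$
There are at most $L=K4^{K-1}$ such distances. Indeed, there are $K$ choices of the column, $2^{K-1}$ choices of the other columns, and then at most $2^{K-1}$ row sets of the right size.

By the union bound, $L\sigma(H)^2$ stochastically dominates a uniform variable on $[0,1]$. Hence $\mathbb E\log\sigma(H)^2\ge-\log(eL)$. Since $|\mathcal X_H|\ge P\sigma(H)^2/K^3$,
$$\mathbb E\log|\mathcal X_H|\ge\log\frac{P}{eLK^3}>\log\frac{P}{K^44^K}\ge R.\qquad\blacksquare$$

## 3. Removing the noise with one checksum

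The next lemma says that a fading layer can simulate a noiseless separating map.

**Lemma 2.** *For every large $T$ there are a finite set $\mathcal X$ with $|\mathcal X|\ge2^{R_0T}$, a fixed separating map $F$ on $\mathcal X^K$, and a code of length $T$ for one layer, depending on a shared random seed, with the following property. For every $x\in\mathcal X^K$, if each transmitter $k$ is given $x_k$, then every receiver $m$ decodes $F_m(x)$, except with probability at most $\varepsilon_T$. Here $\varepsilon_T\to0$ and does not depend on $x$. Every transmitted symbol has power at most $P$.*

*Proof.* Put $\alpha=(8K\log K)/R$, so that $0<\alpha<1$ and $(1-\alpha)R=R_0$. The first $\lfloor(1-\alpha)T\rfloor$ slots carry data, and the rest carry checksums. Transmitters are silent in unused slots.

**Step 1: the map.** Partition $\mathbb C^{K\times K}$ into cubes $\Omega$ of Euclidean diameter at most $1/(2\sqrt{KP})$, and put $p_\Omega=\Pr(H[1]\in\Omega)$. In each cube choose $G_\Omega$ maximizing $|\mathcal X_G|$, which is a bounded integer-valued function there. By Lemma 1, we can keep finitely many cubes of positive probability and choose $\theta\in(0,1)$ so that
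$$\theta\sum_{\Omega\text{ kept}}p_\Omega\log|\mathcal X_{G_\Omega}|>R.$$
These choices do not depend on $T$.

Let $G_1,\dots,G_n$ be a list containing $\lfloor\theta p_\Omega(1-\alpha)T\rfloor$ copies of each kept $G_\Omega$, and put $\mathcal X=\prod_{i=1}^n\mathcal X_{G_i}$. Then $|\mathcal X|\ge2^{R_0T}$ for large $T$. Let $F$ apply $F^{G_i}$ in position $i$. It is separating by Lemma 1.

Identifying $\mathbb C$ with $\mathbb R^2$, we can write
$$u_m:=F_m(x)=\sum_k v_{mk},\qquad v_{mk}=\big(\lfloor (G_i)_{mk}\,x_{k,i}\rceil\big)_{i\le n}\in\mathbb Z^{2n}.$$
Transmitter $k$ knows $v_{mk}$ for every $m$.

**Step 2: sending the data.** In a data slot $t$, take the first unsent position $i$ for which $G_i$ lies in the same cube as $H[t]$, if there is one. Each transmitter $k$ sends $x_{k,i}$. Since $\theta<1$, the ergodic theorem shows that all positions are sent with probability $1-o(1)$.

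Apart from noise, receiver $m$ observes the $i$th complex coordinate of $u_m$ with an error of modulus at most
$$\frac K{\sqrt2}+\frac12.\tag{2}$$
The first term comes from rounding. The second comes from replacing $G_i$ by $H[t]$, because the transmitted vector has norm at most $\sqrt{KP}$.

**Step 3: sending the checksums.** Put
$$b=\lceil2^{R/2}\rceil,\qquad r=\Big\lfloor\frac{15\,\alpha T}{16K}\Big\rfloor.$$
By Bertrand's postulate there is a prime $Q$ with $b^{2r}/2\le Q\le b^{2r}$. By the choice of $\alpha$,
$$Q\ge2^{rR-1}\ge2^{-R-1}K^{7.5\,T}.\tag{3}$$

The seed is a uniformly random vector $a\in\{0,\dots,Q-1\}^{2n}$. Let $s_{mk}\in\{0,\dots,b-1\}^{2r}$ be the vector of base-$b$ digits of $a\cdot v_{mk}\bmod Q$. Put $s_m=\sum_ks_{mk}\in\mathbb Z^{2r}$, with no carrying. Writing $\beta=(1,b,\dots,b^{2r-1})$, we have
$$a\cdot u_m\equiv\beta\cdot s_m\pmod Q.\tag{4}$$

Call a checksum slot *good* if $|h_{mk}[t]|^2\ge2K^{-4K}$ for all $m,k$. By (1), this has probability at least $1-2K^{2-4K}\ge31/32$. Since $31/32>15/16$, the ergodic theorem gives at least $Kr$ good slots with probability $1-o(1)$. Assign the first $r$ to receiver 1, the next $r$ to receiver 2, and so on.

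In the slots of receiver $m$, transmitter $k$ sends the $r$ complex coordinates of $s_{mk}$, each divided by the current gain $h_{mk}[t]$. Each coordinate has squared modulus at most $2(b-1)^2\le2PK^{-4K}$, so the transmitted power is at most $P$. Receiver $m$ observes $s_m$ plus noise.

**Step 4: decoding.** Condition on a fading sequence for which Steps 2 and 3 find enough slots. Put $N=n+r$, so that $N\le T$ and $N\to\infty$. Receiver $m$ holds
$$y=(u_m,s_m)+\eta\in\mathbb R^{2N}.$$
The error $\eta$ consists of the errors (2) and $N$ independent complex noise samples. In particular, **$\eta$ does not depend on $a$.**

By the law of large numbers, the noise has norm at most $1.05\sqrt N$ with probability $1-o(1)$. In that case, since $K\ge2$,
$$\|\eta\|\le\big(K/\sqrt2+1.55\big)\sqrt N\le\rho:=1.5K\sqrt N.$$
Condition on such a noise realization as well. The seed $a$ is still uniform.

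The receiver looks for an integer point $(u,s)$ within distance $\rho$ of $y$ that passes the test $a\cdot u\equiv\beta\cdot s\pmod Q$, and outputs its $u$. By (4), the true point passes.

The candidates are the points $(u_m+\mu,\,s_m+\nu)$, where $(\mu,\nu)$ ranges over the integer points within distance $\rho$ of $\eta$. This set of offsets does not depend on $a$. The unit cubes centred at its points have disjoint interiors and lie in a ball of radius $\rho+\sqrt{N/2}\le1.9K\sqrt N$. Comparing volumes in $\mathbb R^{2N}$ and using $N!\ge(N/e)^N$, the number of offsets is at most
$$\frac{\big(\pi(1.9K)^2N\big)^N}{N!}\le(3.61\,\pi eK^2)^N\le(32K^2)^N\le K^{7T}.$$

Fix an offset with $\mu\ne0$. For large $T$ we have $\|\mu\|\le2\rho<Q$ by (3), so $\mu\not\equiv0\pmod Q$. By (4), the candidate passes exactly when $a\cdot\mu\equiv\beta\cdot\nu\pmod Q$. Since $Q$ is prime, this has probability $1/Q$.

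The receiver therefore errs with conditional probability at most
$$K^{7T}/Q\le2^{R+1}K^{-T/2}\to0.$$
All the estimates are uniform in $x$. A union bound over the $K$ receivers finishes the proof. $\blacksquare$

**Lower bound on $C(P)$.** Use $\mathcal X$ as each message set and the injective map $F$ as the function to be computed. By Lemma 2, some fixed value of the seed gives average error at most $\varepsilon_T$. Hence $C(P)\ge KR_0$.

## 4. Any number of layers

Take $\mathcal X$ and $F$ from Lemma 2, and put $M=|\mathcal X|$. Fix $0<R'<R_0$ and give each source $W=\lceil2^{R'T}\rceil$ messages, so that $W/M\to0$.

First consider the noiseless network in which every layer is the map $F$. Number the levels of nodes $0,\dots,D$, with the sources at level $0$. The *value* of a source is its message. The value of any other node is the output of $F$ that it receives. Each node at a level below $D$ turns its value into an input using its own uniformly random function into $\mathcal X$. These functions are independent.

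**Lemma 3.** *If two message tuples $w,w'$ differ at $j$ sources, they give the same values at level $D$ with probability at most $2^{KD}M^{-j}$.*

*Proof.* Let $S_d\subseteq[K]$ be the set of nodes at level $d$ whose values under $w$ and $w'$ differ. We claim that for every $S\subseteq[K]$,
$$\Pr(S_{d+1}=S\mid S_0,\dots,S_d)\le M^{|S|-|S_d|}.\tag{5}$$
This is trivial unless $\ell=|S_d|-|S|$ is positive. In that case choose $A\subseteq S_d$ and $B\subseteq[K]\setminus S$, both of size $\ell$.

Let $x,x'$ be the inputs chosen at level $d$ under $w,w'$. Condition on the functions at earlier levels, on $x$, and on $(x'_k)_{k\notin A}$. Each node in $A$ evaluates its random function at two different values, so $(x'_k)_{k\in A}$ is still uniform on $\mathcal X^\ell$.

The event $S_{d+1}=S$ requires $F_m(x')=F_m(x)$ for all $m\in B$. Since $F$ is separating, at most one of the $M^\ell$ choices of $(x'_k)_{k\in A}$ achieves this. This proves (5).

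Along any sequence $S_0,\dots,S_D$ with $S_D=\varnothing$, the product of the bounds (5) telescopes to $M^{-j}$. There are at most $2^{KD}$ such sequences. $\blacksquare$

**Lower bound on $C^{(D)}(P)$.** The destination outputs a message tuple consistent with the values at level $D$. By Lemma 3, in the noiseless network it errs with probability at most
$$2^{KD}\sum_{j=1}^K\binom Kj\Big(\frac WM\Big)^j,$$
which tends to $0$ as $T\to\infty$.

In the real network, simulate each layer by Lemma 2, with independent seeds. The destination runs the decoders of the last layer. The inputs that a layer has in the noiseless network are independent of that layer's fading, noise and seed. Each layer is therefore the first to deviate from the noiseless network with probability at most $\varepsilon_T$. So the simulation adds at most $D\varepsilon_T\to0$ to the error probability.

Some fixed choice of the functions and seeds does at least as well as the average. Thus $KR'$ is achievable, and letting $R'\uparrow R_0$ gives $C^{(D)}(P)\ge KR_0$.

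## 5. The upper bound

Consider a code for either problem, with sum rate $R_\Sigma$ and error probability $\varepsilon$. Let $\mathcal H$ denote all the fading in the network, and let $Y$ denote all outputs of the first layer. Given $\mathcal H$, the message tuple $w$ can be estimated with error at most $\varepsilon$ from $Y$ and independent noise. For computation, we invert the decoded functions. For relaying, we run the later layers. Fano's inequality and data processing give
$$(1-\varepsilon)TR_\Sigma-1\le I(w;Y\mid\mathcal H).$$

In the first layer, let $h_m[t]$ be row $m$ of $H[t]$, and put $P_t=\mathbb E\big(\sum_k|x_k[t]|^2\mid\mathcal H\big)$. By Cauchy–Schwarz,
$$\mathbb E\big(|y_m[t]|^2\mid\mathcal H\big)\le1+\|h_m[t]\|^2P_t\le\big(1+\|h_m[t]\|^2\big)(1+P_t).$$
Also $\mathbb E\|h_m[t]\|^2=K$ and $\frac1T\sum_t\mathbb EP_t\le KP$. Subadditivity of entropy, the Gaussian maximum-entropy bound and Jensen's inequality now give
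$$
\begin{aligned}
I(w;Y\mid\mathcal H)&\le\sum_{t,m}\mathbb E\Big[\log\big(1+\|h_m[t]\|^2\big)+\log(1+P_t)\Big]\\
&\le TK\big[\log(1+K)+\log(1+KP)\big].
\end{aligned}
$$
Since $P\ge1$, we have $1+KP\le(K+1)P$. Letting $T\to\infty$ and $\varepsilon\to0$ gives
$$R_\Sigma\le K\log P+2K\log(K+1).$$
This completes the proof of the theorem. $\blacksquare$

**Remark (no symmetry is needed).** The slot matching in [1] relies on circular symmetry of the fading. Our lower bound uses the Rayleigh law only through the inequality $\Pr(\delta^2\le\tau)\le\tau$ in (1). Suppose instead that the entries of $H[t]$ are independent with densities at most $\lambda$. A unit normal vector has a coordinate of squared modulus at least $1/K$. Conditioning on all entries except the corresponding entry of the column gives $\Pr(\delta^2\le\tau)\le\pi\lambda K\tau$. After rescaling the gains, both lower bounds hold with $P$ replaced by $P/(\pi\lambda K)$. This covers Rician fading, for example.
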